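# Randomized Greedy Matching with Constant Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much independence randomized greedy matching algorithms need. These algorithms, which include Ranking and random-order greedy, are basic tools in online and oblivious matching. Their analyses assume fully random ranks, and the known ways of relaxing this assumption need independence that grows with the maximum degree.

We show that $\mathrm{poly}(1/\varepsilon)$-wise independence preserves the expected size of the matching up to a factor $1\pm\varepsilon$, whatever the size and the degrees of the graph. This holds for every greedy algorithm in which the priority of an edge is a function of random labels on that edge and its two endpoints. The main ingredient is a pruning theorem, which approximates any such algorithm by one that examines only $\mathrm{poly}(1/\varepsilon)$ edges per matched edge in expectation.

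As an application, Ranking can take its ranks from a random polynomial of constant degree. With $O_\varepsilon(\log n)$ random bits it then achieves ratio $1-1/e-\varepsilon$ for online bipartite matching, and ratios $0.560-\varepsilon$ and $0.539-\varepsilon$ for oblivious and fully online matching in general graphs.

## 1 Introduction

The greedy algorithm for matching scans the edges of a graph in some order and takes every edge whose endpoints are both still free. The result has at least half the size of a maximum matching, and no fixed order guarantees more. Since the work of Karp, Vazirani and Vazirani [KVV90] and of Dyer and Frieze [DF91], much effort has gone into understanding random orders. They matter most when the algorithm cannot see the whole graph, because vertices arrive over time or because an edge must be taken as soon as it is discovered.

***Ranking.*** The best known algorithm of this kind is Ranking. It gives the vertices random ranks, and a vertex that has to choose a partner takes its free neighbor of smallest rank.

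In *online bipartite matching*, the vertices of one side choose as they arrive. Ranking achieves the optimal ratio $1-1/e$ [KVV90], and at least $0.696$ if the arrival order is random [MY11]. In *fully online matching* [HKT+20], all vertices arrive online and choose at adversarial deadlines, by which time their neighbors have arrived. Ranking achieves $0.567$ on bipartite graphs [HPT+19] and $0.539$ on general graphs [DY26]. In *oblivious matching*, the algorithm must order all vertex pairs without knowing which of them are edges. Here the vertices choose in order of rank, and the ratio on general graphs is at least $0.560$ [DY26].

***Greedy Rules.*** These algorithms share a simple form. Every vertex and every edge receives an independent random label. The priority of an edge $uv$ is then determined by the edge and the three labels $x_u,x_v,x_{uv}$, which may also say that the edge is skipped. We call such an algorithm a *greedy rule*.

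Random-order greedy [DF91] is the rule that sorts the edges by their own labels. The modified randomized greedy algorithm [ADFS95] is a rule too: vertex labels give the order of decisions, and the label of an edge gives its rank in the preferences of each endpoint.

***Randomness and Independence.*** A random permutation of $n$ vertices takes $\Theta(n\log n)$ bits to generate and to store. One would rather compute ranks with a hash function. But the analyses of Ranking fix the ranks of all but one or two vertices and use that the remaining ranks are still uniform. With a short seed, the fixed ranks determine the remaining ones.

The number of random bits has been studied mostly for online bipartite matching. Dürr, Konrad and Renault [DKR16] reach $1-1/e-\varepsilon$ with $O(n\log(1/\varepsilon))$ bits. They also observe that an argument of Böckenhauer et al. [BKKK11] gives this ratio with $O_\varepsilon(\log n)$ bits of advice, in exponential time. Buchbinder, Naor and Wajc [BNW23] give a different, efficient algorithm that uses $(1+o(1))\log\log n$ bits. This many bits are needed to beat $1/2$ [PB19], but their ratio is $0.536$.

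To our knowledge, no efficient algorithm was known to approach $1-1/e$ with $o(n)$ random bits. It was also not known whether Ranking keeps its guarantees under bounded independence, in any of the models above.

### 1.1 Our Contributions

We show that a constant amount of independence suffices for all greedy rules on all graphs.

**Theorem 1.** *There is an absolute constant $c$ such that the following holds for every $0<\varepsilon\le 1/2$, every graph and every greedy rule. Let $M$ be the matching computed from independent labels. Let $M'$ be the matching computed from $k$-wise independent labels with the same marginals, where $k\ge\varepsilon^{-c}$. Then*
$$\sum_{v}\bigl|\Pr[M'\text{ covers }v]-\Pr[M\text{ covers }v]\bigr|\le\varepsilon\,\mathbb E|M| .$$
*In particular, $\mathbb E|M'|=(1\pm\varepsilon)\,\mathbb E|M|$.*

The theorem compares the two distributions on each instance separately. Any bound on the expected matching size of a greedy rule therefore carries over, however it was proved.

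No such guarantee is possible for each single vertex. Take a clique in which each of the first $n$ vertices is present according to a random bit and the last vertex is always present. If the edges are scanned lexicographically, the last vertex is matched exactly when the bits have odd parity. Even $(n-1)$-wise independence does not preserve the probability of this event.

The proof first reduces to sparse rules, using the following result.

**Theorem 2 (informal).** *Every greedy rule can be pruned so that, in expectation, it examines $\mathrm{poly}(1/\theta)$ edges at each vertex and $\mathrm{poly}(1/\theta)\cdot\mathbb E|M|$ edges in total. The pruning changes the status of $O(\theta)\cdot\mathbb E|M|$ vertices in expectation.*

The pruning is used only in the analysis, and the algorithm itself is unchanged. The constant $c$ that our proof gives is large, and we have not tried to reduce it. Section 5 shows that the independence must be polynomial in $1/\varepsilon$.

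***Short Seeds.*** Combining Theorem 1 with polynomial hashing gives the following.

**Corollary 3.** *Let Ranking take the ranks of $n$ vertices from a random polynomial of suitable degree $\varepsilon^{-O(1)}$ over a field of size $\Theta(n^2/\varepsilon)$. It then uses $\varepsilon^{-O(1)}\log n$ random bits and achieves the following ratios.*

| Model | Ratio |
|---|---|
| Online bipartite | $1-1/e-\varepsilon$ |
| Online bipartite, random arrivals | $0.696-\varepsilon$ |
| Fully online, bipartite graphs | $0.567-\varepsilon$ |
| Fully online, general graphs | $0.539-\varepsilon$ |
| Oblivious, general graphs | $0.560-\varepsilon$ |

### 1.2 Further Related Work

Local computation algorithms simulate random greedy processes using orders of limited independence [ARVX12, RV16, LRY17]. They rely on a query exploring only a small part of the graph, so the independence they use grows with the maximum degree.

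Deleting one vertex changes a greedy matching along a single alternating path. This fact goes back to [KVV90] and underlies most analyses of Ranking. Behnezhad, Hajiaghayi and Harris [BHH19] combine it with the Efron–Stein inequality to bound variances. We use it in a similar way to bound covariances.

Low-degree approximation is the standard way to prove that bounded independence suffices [Baz09], and Braverman [Bra10] pairs an approximating polynomial with a test that detects its errors. Our Lemma 9 uses known analytic tools. These are the $L_p$ theory of low-degree projections on product spaces [Bou80], and the extension of the noise operator to a complex domain [Pis82] followed by a conformal map [EI20]. We prove the version we need.

### 1.3 Technical Contributions

A natural plan is to approximate the indicator of each matched edge by a low-degree polynomial in the labels. There are three obstacles.

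First, a dense graph has far more edges than its matching does, so a small constant error per edge is too much. We therefore stop examining a vertex once it is unlikely to be free, or once its status has become very sensitive to the labels. Changing one label changes the status of only a few vertices, so few vertices are stopped for the second reason. The same fact shows that a vertex of low sensitivity is strongly correlated with few others. Thus most of the remaining edges have a constant probability of being matched, and there cannot be many of them. Fleischhacker, Larsen, Obremski and Simkin [FLOS23] proceed in the same order when they bound hash collisions: they discard most terms using variables that depend on all hash values, and only then pass to expressions in few hash values.

Second, edge indicators need not be close to low-degree polynomials, even for a sparse rule. In the clique example they depend on parities of long prefixes. We force a small random set of edges into the solution, even when they conflict with earlier edges. This cuts long alternating paths and gives a nearly greedy solution whose edge indicators have low sensitivity on average.

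Third, a polynomial that is accurate under independent labels need not be accurate under $k$-wise independent ones. We use that the greedy matching is characterized by local constraints: an edge is taken exactly when no earlier adjacent edge is taken. We measure how badly our polynomials violate these constraints by further low-degree polynomials, whose expectations are the same under both distributions. A solution with few violations covers nearly the same vertices as the greedy matching.

## 2 Preliminaries

We write $S\triangle S'$ for the symmetric difference of two sets. Constants hidden in $O(\cdot)$ are absolute.

Let $G=(V,E)$ be a simple graph. The *coordinates* are the elements of $V\cup E$. Each coordinate has a finite label set, possibly a singleton, with a distribution of full support. Let $\mu$ be the product of these distributions. Probabilities and expectations refer to $x\sim\mu$ unless stated otherwise.

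A distribution $\nu$ on labelings is *$k$-wise independent* if it agrees with $\mu$ on every set of at most $k$ coordinates. A function has *degree* at most $k$ if it is a sum of functions that each depend on at most $k$ coordinates. Such a function has the same expectation under $\nu$ and $\mu$. Let $x^{(i)}$ be $x$ with coordinate $i$ resampled. The *total influence* of a $\{0,1\}$-valued function is
$$\mathrm{Inf}(f)=\sum_i\Pr[f(x)\ne f(x^{(i)})].$$

A *labeled vertex* $\alpha=(v,a)$ is a vertex together with one of its labels. A *probe* $\xi$ is an edge $uv$ together with labels for $u$, $v$ and $uv$. It *involves* these three coordinates, and its two labeled vertices are its *ends*. A labeled vertex or a probe is *active* in $x$ if its labels agree with $x$. We write $\mu(\alpha)$ and $\mu(\xi)$ for the probability of being active, and $X_\xi$ for the indicator that $\xi$ is active. At most one probe on each edge is active.

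Formally, a *greedy rule* is a list $L$ of distinct probes. On a labeling $x$, it scans the active probes in order and takes the edge of a probe if both endpoints are free. An algorithm given by priorities is brought into this form by sorting its probes. We write $M_L(x)$ for the resulting matching and $C_L(x)$ for the set of vertices it covers, and we put
$$s(L)=\mathbb E|C_L|,\qquad m(L)=\sum_{\xi\in L}\mu(\xi),\qquad \deg_L(\alpha)=\sum_{\xi\in L\text{ with end }\alpha}\frac{\mu(\xi)}{\mu(\alpha)} .$$

The *greedy step* for $uv$ maps $S\subseteq V$ to $S\cup\{u,v\}$ if $u,v\notin S$, and leaves $S$ unchanged otherwise. The next two lemmas express the alternating path property.

**Lemma 4.** *Applying the same greedy step to two sets $S,S'$ does not increase $|S\triangle S'|$.*

*Proof.* The symmetric difference changes only if exactly one of the sets avoids both endpoints. The other set then contains $j\in\{1,2\}$ endpoints, and their contribution changes from $j$ to $2-j\le j$. ∎

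**Lemma 5.** *Let $L$ be a rule. If $x$ and $x'$ differ only in coordinate $i$, then $|(C_L(x)\triangle C_L(x'))\setminus\{i\}|\le4$. Moreover,*
$$\sum_i\mathbb E\bigl|(C_L(x)\triangle C_L(x^{(i)}))\setminus\{i\}\bigr|\le4s(L).$$

*Proof.* Put $w_v(x)=\mathbf 1[v\in C_L(x)]$ for vertices and $w_e(x)=2\cdot\mathbf 1[e\in M_L(x)]$ for edges. Let $C^\circ$ be the set covered when all probes involving $i$ are skipped. It is the same for $x$ and $x'$. We claim that
$$|(C_L(x)\triangle C^\circ)\setminus\{i\}|\le w_i(x).$$
If $w_i(x)=0$, no skipped probe was taken, so the two sets are equal. If $i$ is an edge, skipping it changes one step by at most two vertices, and Lemma 4 applies to the later steps. If $i$ is a vertex, then $C^\circ\cup\{i\}$ results from the run on $x$ started with $\{i\}$ instead of $\emptyset$, and Lemma 4 applies again.

Both statements follow from the triangle inequality, since $w_i\le2$ and $\sum_i\mathbb E w_i=2s(L)$. ∎

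## 3 Pruning Greedy Rules

We now state and prove the pruning theorem in full. Its first part holds for every labeling, which is what later lets us use it under limited independence.

**Theorem 2 (restated).** *Let $L$ be a rule and $0<\theta\le1/2$. There are a sublist $K$ of $L$ and a set $B$ of labeled vertices such that the following holds, where $\ell(x)$ is the number of vertices $v\notin C_K(x)$ with $(v,x_v)\in B$.*

1. *$|C_L(x)\triangle C_K(x)|\le2\ell(x)$ for every labeling $x$.*
2. *$m(K)\le900\,\theta^{-5}s(K)$, and $\deg_K(\alpha)\le901\,\theta^{-6}$ for every $\alpha$.*
3. *$\mathbb E\,\ell\le8\theta\,s(K)$.*

*Proof.* Let $L=(\xi_1,\dots,\xi_T)$. We build lists $K_0,\dots,K_T$, starting from the empty list. For $\alpha=(v,a)$, let $U_\alpha^t(x)$ indicate that $K_t$ leaves $v$ free on the labeling obtained from $x$ by setting $x_v=a$. Call $\alpha$ *open at time $t$* if
$$\mathbb E\,U_\alpha^t\ge\theta,\qquad \mathrm{Inf}(U_\alpha^t)\le1/\theta,\qquad \deg_{K_t}(\alpha)\le900\,\theta^{-6},\tag{1}$$
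and *closed* otherwise. If both ends of $\xi_{t+1}$ are open at time $t$, we append it to $K_t$ to get $K_{t+1}$. Otherwise $K_{t+1}=K_t$. Let $K=K_T$, and let $B$ consist of the labeled vertices that are closed at time $T$. This construction is deterministic.

The functions $U_\alpha^t$ are pointwise nonincreasing in $t$, and every $\alpha$ is open at time $0$. While $\alpha$ is closed, no probe with end $\alpha$ is appended, so neither $U_\alpha^t$ nor its degree changes. Hence a closed $\alpha$ stays closed. One probe raises a degree by at most $1$, which gives the degree bound in part 2.

For part 1, fix $x$ and let
$$S_t=C_{K_t}(x)\cup\{v:(v,x_v)\text{ is closed at time }t\}.$$
Suppose $\xi_{t+1}$ is active. If it is appended, both of its ends are open, so its greedy step adds the same vertices to $S_t$ as to $C_{K_t}(x)$. If it is not appended, one endpoint lies in $S_t$, so its greedy step leaves $S_t$ unchanged.

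Thus $S_t$ evolves by the greedy steps of $L$ on $x$, except that a vertex is also inserted if it closes while free. Such a vertex stays free under $K$, so there are exactly $\ell(x)$ insertions. Lemma 4 gives $|S_T\triangle C_L(x)|\le\ell(x)$. Since $|S_T\triangle C_K(x)|=\ell(x)$, part 1 follows.

The rest of part 2 is the main step.

**Lemma 6.** *The list $K$ satisfies $m(K)\le900\,\theta^{-5}s(K)$.*

We first deduce part 3 from it. We have $\mathbb E\,\ell=\sum_{\alpha\in B}\mu(\alpha)\,\mathbb E\,U_\alpha^T$, and we split this sum according to which condition of (1) fails at time $T$.

- If the first fails, then $\mathbb E\,U_\alpha^T\le2\theta(1-\mathbb E\,U_\alpha^T)$. Since $\sum_\alpha\mu(\alpha)(1-\mathbb E\,U_\alpha^T)=s(K)$, these terms contribute at most $2\theta s(K)$.
- Lemma 5 gives $\sum_\alpha\mu(\alpha)\mathrm{Inf}(U_\alpha^T)\le4s(K)$. So the terms for which the second fails contribute at most $4\theta s(K)$.
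- We have $\sum_\alpha\mu(\alpha)\deg_K(\alpha)=2m(K)$. By Lemma 6, the terms for which the third fails contribute at most $2\theta s(K)$.

These bounds add up to $8\theta s(K)$. ∎

***Counting the Remaining Probes (Proof of Lemma 6).*** Let $\tau(\alpha)\le T$ be the last time at which $\alpha$ is open. Put $f_\alpha=U_\alpha^{\tau(\alpha)}$ and $r_\alpha=1-\mathbb E f_\alpha$. By (1) and monotonicity,
$$\mathbb E f_\alpha\ge\theta,\qquad\mathrm{Inf}(f_\alpha)\le1/\theta,\qquad\sum_\alpha\mu(\alpha)r_\alpha\le s(K).\tag{2}$$

Write $\mathbb E_\xi$ and $\mathrm{Cov}_\xi$ for expectation and covariance given that $\xi$ is active. Consider a probe $\xi=\xi_{t+1}$ of $K$, and name its ends $\alpha,\beta$ so that $\tau(\alpha)\le\tau(\beta)$. We call $\alpha$ its *first end*, and we put
$$\kappa(\xi)=\mathrm{Cov}_\xi\bigl(f_\alpha,U_\beta^{\tau(\alpha)}\bigr).$$
Let $q(\xi)$ be the probability that $K$ takes the edge of $\xi$, given that $\xi$ is active. Since $t\le\tau(\alpha)\le\tau(\beta)$,
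$$q(\xi)=\mathbb E_\xi\bigl[U_\alpha^tU_\beta^t\bigr]\ge\mathbb E_\xi\bigl[f_\alpha U_\beta^{\tau(\alpha)}\bigr]\ge\mathbb E_\xi f_\alpha\cdot\mathbb E_\xi f_\beta+\kappa(\xi).\tag{3}$$

Call $\xi$ *skewed* if $|\mathbb E_\xi f_\gamma-\mathbb E f_\gamma|>\theta^2/16$ for one of its ends $\gamma$. Call it *correlated* if it is not skewed and $\kappa(\xi)<-\theta^2/8$. We bound the sum of $\mu(\xi)$ separately over the skewed probes, the correlated probes and all other probes of $K$.

*Skewed probes.* Fix any $\alpha=(u,a)$. For each neighbor $v$ of $u$, let $y_v=(x_v,x_{uv})$. These pairs are independent, so the functions $\mathbb E[f_\alpha\mid y_v]-\mathbb E f_\alpha$ are projections of $f_\alpha-\mathbb E f_\alpha$ onto mutually orthogonal subspaces. A probe $\xi$ with end $\alpha$ specifies a neighbor $v$ and a value of $y_v$, and this value has probability $\mu(\xi)/\mu(\alpha)$. As $f_\alpha$ does not depend on $x_u$, Bessel's inequality gives
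$$\sum_{\xi\in K\text{ with end }\alpha}\frac{\mu(\xi)}{\mu(\alpha)}\bigl(\mathbb E_\xi f_\alpha-\mathbb E f_\alpha\bigr)^2\le\mathrm{Var}(f_\alpha)\le r_\alpha .$$
By (2), the skewed probes contribute at most $256\,\theta^{-4}s(K)$.

*Correlated probes.* Fix $\alpha=(u,a)$, and let $\mathcal S$ be the set of correlated probes with first end $\alpha$. Suppose it is nonempty, and put $w=\sum_{\xi\in\mathcal S}\mu(\xi)/\mu(\alpha)$. Any $\xi\in\mathcal S$ satisfies
$$\theta^2/8<|\kappa(\xi)|\le1-\mathbb E_\xi f_\alpha\le r_\alpha+\theta^2/16,$$
so $r_\alpha\ge\theta^2/16$.

For the rest of this case, condition on $x_u=a$. Let $Y_v=\mathbf 1[v\notin C_{K_{\tau(\alpha)}}(x)]$ and define
$$H=\sum_{v:\,uv\in E}H_v,\qquad H_v=\sum_{\xi\in\mathcal S\text{ on }uv}X_\xi\,(Y_v-\mathbb E_\xi Y_v).$$
Then $\mathbb E H=0$, and
$$\mathrm{Cov}(f_\alpha,H)=\sum_{\xi\in\mathcal S}\frac{\mu(\xi)}{\mu(\alpha)}\,\kappa(\xi)\le-\frac{\theta^2w}{8}.$$

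Changing one coordinate $i\ne u$ changes $H$ by at most $6$. Indeed, $i$ occurs in at most one pair $y_v$, and the corresponding $H_v\in[-1,1]$ changes by at most $2$. Every other $H_v$ has $v\neq i$ and changes by no more than $Y_v$ does. By Lemma 5, these changes total at most $4$.

Now reveal the coordinates one at a time, and let $D_ig=\mathbb E[g(x)-g(x^{(i)})\mid x_{\le i}]$ be the martingale differences of a function $g$. We have $|D_iH|\le6$ and $\mathbb E|D_if_\alpha|\le\Pr[f_\alpha(x)\ne f_\alpha(x^{(i)})]$. Therefore
$$|\mathrm{Cov}(f_\alpha,H)|=\Bigl|\sum_i\mathbb E[D_if_\alpha\,D_iH]\Bigr|\le6\,\mathrm{Inf}(f_\alpha)\le6/\theta .$$
It follows that $w\le48\,\theta^{-3}\le768\,\theta^{-5}r_\alpha$. By (2), the correlated probes contribute at most $768\,\theta^{-5}s(K)$.

*Other probes.* Both conditional means on the right of (3) are at least $\theta/2$, so $q(\xi)\ge\theta^2/8$. Since $\sum_{\xi\in K}\mu(\xi)q(\xi)=s(K)/2$, these probes contribute at most $4\theta^{-2}s(K)$.

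For $\theta\le1/2$, the three contributions total at most $900\,\theta^{-5}s(K)$. ∎

## 4 Greedy Matching with Limited Independence

We prove Theorem 1 in a slightly stronger form, which also records the label of each covered vertex. For a rule $L$ and a distribution $\nu$, define the vector $p_L^\nu$ by
$$p_L^\nu(v,a)=\Pr_{x\sim\nu}[\,x_v=a\text{ and }v\in C_L(x)\,].$$

**Theorem 1 (restated).** *There is an absolute constant $c$ such that for every $0<\varepsilon\le1/2$, every rule $L$ and every $k$-wise independent $\nu$ with $k\ge\varepsilon^{-c}$, we have $\|p_L^\nu-p_L^\mu\|_1\le\varepsilon\,\mathbb E|M_L|$.*

Given Theorem 2, it suffices to treat rules of bounded degree.

**Lemma 7.** *There is an absolute constant $c_1$ such that the following holds for all $\Delta\ge1$ and $0<\lambda\le1/2$. Let $K$ be a rule with $\deg_K(\alpha)\le\Delta$ for all $\alpha$, and let $\nu$ be $k$-wise independent with $k\ge(\Delta/\lambda)^{c_1}$. Then $\|p_K^\nu-p_K^\mu\|_1=O(\lambda\,m(K))$.*

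*Proof of Theorem 1.* Let $\theta\le1/32$, and take $K$, $B$ and $\ell$ from Theorem 2. Apply Lemma 7 with $\Delta=901\,\theta^{-6}$ and $\lambda=\theta^6$. This requires independence $\theta^{-O(1)}$ and gives
$$\eta:=\|p_K^\nu-p_K^\mu\|_1=O(\theta\,s(K)).$$
The same bound controls the cost of pruning under $\nu$, because
$$\mathbb E_\nu\,\ell=\sum_{\alpha\in B}\bigl(\mu(\alpha)-p_K^\nu(\alpha)\bigr)\le\mathbb E_\mu\,\ell+\eta .$$
By part 1 of Theorem 2, $\|p_L^\nu-p_K^\nu\|_1\le2\,\mathbb E_\nu\ell$, and likewise for $\mu$. Hence
$$\|p_L^\nu-p_L^\mu\|_1\le4\,\mathbb E_\mu\ell+3\eta=O(\theta\,s(K)).$$
Parts 1 and 3 also give $s(K)\le s(L)+16\theta s(K)$, so $s(K)\le2s(L)=4\,\mathbb E|M_L|$. Taking $\theta$ to be a small constant multiple of $\varepsilon$ completes the proof. ∎

### 4.1 Rules of Bounded Degree

We turn to Lemma 7. Write $m=m(K)$, which we may assume is positive. In this section all probes belong to $K$.

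For $Z\subseteq E$, the *forced run* scans the active probes in order. It takes an edge if the edge lies in $Z$, or if no previously taken edge touches it. The taken edges need not form a matching. Let $z_\xi$ indicate that the edge of $\xi$ lies in $Z$. Let $F_\xi(x)$ indicate that the forced run takes this edge after the three labels involved in $\xi$ are overwritten to make $\xi$ active. Thus $F_\xi$ depends only on the coordinates not involved in $\xi$.

We use two lemmas, both proved at the end of the section.

**Lemma 8.** *For every $0<\delta<1$ there is a set $Z$ with $\sum_\xi\mu(\xi)z_\xi\le3\delta m$ and $\sum_\xi\mu(\xi)\mathrm{Inf}(F_\xi)\le36m/\delta$.*

**Lemma 9.** *Let $f$ be a $\{0,1\}$-valued function on a finite product probability space, and let $0<\zeta\le1/2$. There is a real function $Q$ of degree $\zeta^{-O(1)}$ with $\mathbb E|f-Q|^8=O(\zeta(1+\mathrm{Inf}(f)))$.*

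*Proof of Lemma 7.* Put $\delta=(\lambda/\Delta)^8$ and fix $Z$ as in Lemma 8. Apply Lemma 9 with $\zeta=\delta^2$ to each $F_\xi$, on the coordinates not involved in $\xi$. This gives functions $Q_\xi$ of degree at most $d=\delta^{-O(1)}$.

Call two probes *adjacent* if their edges share a vertex, so that every probe is adjacent to itself. Write $\xi'\prec\xi$ if $\xi'$ is adjacent to $\xi$ and comes strictly earlier in $K$. Let $N_\xi$ be the number of active probes adjacent to $\xi$, and define
$$P_v=\sum_{\xi\text{ at }v}X_\xi Q_\xi,\qquad W_\xi=2Q_\xi+\sum_{\xi'\prec\xi}X_{\xi'}Q_{\xi'} .$$
If the $Q_\xi$ were the indicators of the greedy matching, then $P_v$ would indicate that $v$ is covered, and every active probe would have $W_\xi\in\{1,2\}$. To measure how far we are from this, let
$$\Phi_1=\sum_\xi X_\xi(W_\xi-1)^2(W_\xi-2)^2,\qquad\Phi_2=\sum_\xi X_\xi Q_\xi^2(1-Q_\xi)^2,\qquad\Phi_3=\sum_\xi X_\xi N_\xi^2 .$$
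These functions have degree at most $4d+15$. We will show that for every labeling,
$$\sum_v\bigl|P_v-\mathbf 1[v\in C_K]\bigr|\le8\Phi_1+36\sqrt{\Phi_2\Phi_3},\tag{4}$$
and that under $\mu$,
$$\mathbb E\,\Phi_1=O(\lambda^2m),\qquad\mathbb E\,\Phi_2=O(\lambda^2m/\Delta^2),\qquad\mathbb E\,\Phi_3=O(\Delta^2m).\tag{5}$$

These two statements imply the lemma. If $k\ge4d+15$, then (5) also holds under $\nu$. By Cauchy–Schwarz, the left side of (4) has expectation $O(\lambda m)$ under both distributions. So both $p_K^\nu$ and $p_K^\mu$ are within $\ell_1$-distance $O(\lambda m)$ of the vector with entries $\mathbb E[\mathbf 1[x_v=a]\,P_v]$, which is the same under $\nu$ and $\mu$.

We start with (4). Fix a labeling and let $R_\xi=\mathbf 1[Q_\xi\ge1/2]$. The rounding error $\rho_\xi=|Q_\xi-R_\xi|$ is at most $2|Q_\xi(1-Q_\xi)|$, so
$$\Psi:=\sum_\xi X_\xi N_\xi\rho_\xi\le2\sqrt{\Phi_2\Phi_3}.$$
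Call an active probe *selected* if $R_\xi=1$. Call it *wrong* if $R_\xi$ differs from the indicator that no $\xi'\prec\xi$ is selected. Let $b$ be the number of wrong probes.

Let $W_\xi^R$ be $W_\xi$ with $R$ in place of $Q$. A wrong probe has $W_\xi^R=0$ or $W_\xi^R\ge3$. If $|W_\xi-W_\xi^R|\le1/2$, it therefore contributes at least $9/16$ to $\Phi_1$. Otherwise the rounding errors of the active probes adjacent to it sum to more than $1/4$. Summing over the wrong probes gives
$$b\le2\Phi_1+4\Psi .$$

Let $S$ be the set of vertices touched by selected probes, and build it by scanning $K$. An active probe that is not wrong performs its greedy step. At a wrong probe, the result differs from that of the greedy step in at most two vertices. Lemma 4 gives $|S\triangle C_K|\le2b$.

At each vertex, every selected probe except the first is wrong. Hence $\sum_v|\sum_{\xi\text{ at }v}X_\xi R_\xi-\mathbf 1[v\in S]|\le2b$. Replacing $R$ by $Q$ changes this sum by at most $2\Psi$. The left side of (4) is thus at most $4b+2\Psi\le8\Phi_1+18\Psi$, which proves (4).

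To show (5), write $\langle h\rangle=\frac1m\,\mathbb E\sum_\xi X_\xi h_\xi$ for a family of functions $(h_\xi)$. This is an average with respect to a probability measure. Put $g_\xi=|Q_\xi-F_\xi|+z_\xi$. Since $g_\xi$ is independent of $X_\xi$, Lemmas 8 and 9 give
$$\langle g^8\rangle=O\bigl(\delta^2(1+36/\delta)+3\delta\bigr)=O(\delta).$$
Given that $\xi$ is active, the number of other active probes at one of its endpoints is a sum of independent indicators, one for each other neighbor of that endpoint. Its mean is at most $\Delta$, so its eighth moment is $O(\Delta^8)$. Hence $\langle N^8\rangle=O(\Delta^8)$, which implies the bound on $\Phi_3$.

As $|Q_\xi(1-Q_\xi)|\le g_\xi(1+g_\xi)$, we also get $\mathbb E\,\Phi_2\le2m\langle g^2+g^4\rangle=O(\delta^{1/4}m)$. This is the bound on $\Phi_2$.

For $\Phi_1$, let $h_\xi$ be the distance from $W_\xi$ to $\{1,2\}$. Let $n_u$ be the number of active probes at a vertex $u$, and let $\Gamma_u$ be the sum of $g_\xi$ over these probes. We claim that an active probe $\xi$ on $uv$ satisfies
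$$h_\xi\le\Gamma_u+\Gamma_v .$$
To see this, let $W_\xi^F$ be $W_\xi$ with $F$ in place of $Q$, and let $j=\sum_{\xi'\prec\xi}X_{\xi'}z_{\xi'}$. At each vertex, the forced run takes at most one edge outside $Z$. So the integer $W_\xi^F$ lies in $[1,2+j]$ if $uv$ is not taken, equals $2$ if $uv$ is taken and not in $Z$, and lies in $[2,4+j]$ if $uv\in Z$. In each case its distance to $\{1,2\}$ is at most $2z_\xi+j$. Adding $|W_\xi-W_\xi^F|$ gives the claim, because $\xi$ is counted in both $\Gamma_u$ and $\Gamma_v$.

By the claim and Hölder's inequality,
$$\sum_\xi X_\xi h_\xi^4\le8\sum_un_u\Gamma_u^4\le8\sum_un_u^4\sum_{\xi\text{ at }u}X_\xi g_\xi^4\le16\sum_\xi X_\xi N_\xi^4g_\xi^4 .$$
Therefore $\langle h^4\rangle\le16\sqrt{\langle N^8\rangle\langle g^8\rangle}=O(\Delta^4\delta^{1/2})=O(\lambda^4)$. Finally, $|(W_\xi-1)(W_\xi-2)|\le h_\xi(1+h_\xi)$, so $\mathbb E\,\Phi_1\le2m\langle h^2+h^4\rangle=O(\lambda^2m)$. ∎

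***Cutting Alternating Paths (Proof of Lemma 8).*** Put each edge into $Z$ independently with probability $\delta$. The first sum then has expectation $\delta m$.

For the second sum, fix labelings $x,x'$ that agree outside coordinate $i$. Let $n_i(x)$ be the number of probes that involve $i$ and are active in $x$. Perform the two forced runs side by side along $K$, and let $S,S'$ be the current sets of touched vertices. The probes involving $i$ raise $|S\triangle S'|$ by at most $2(n_i(x)+n_i(x'))$ in total.

Any other probe is active in both runs or in neither. If it is active, it either performs a greedy step in both runs or adds its endpoints to both sets, so it does not raise $|S\triangle S'|$. Call it *contested* if one of its endpoints lies in $S\triangle S'$ when it is reached. Among the probes not involving $i$, only contested ones can be taken in one run and not in the other.

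No earlier step of either run has examined the edge of a contested probe. Given the past, this edge therefore lies in $Z$ with probability $\delta$, and in that case $|S\triangle S'|$ drops by at least one. Since $|S\triangle S'|$ starts at zero and stays nonnegative, the expected number of contested probes is at most $2(n_i(x)+n_i(x'))/\delta$.

Now take $x\sim\mu$ and $x'=x^{(i)}$, and sum over $i$. As $\sum_i\mathbb E\,n_i=3m$, we get
$$\mathbb E_Z\sum_\xi\mu(\xi)\mathrm{Inf}(F_\xi)\le12m/\delta .$$
By Markov's inequality, each of the two required bounds fails with probability at most $1/3$. ∎

***Approximation in the Eighth Moment (Proof of Lemma 9).*** Let $\mathsf E_i$ be the operator that averages over coordinate $i$. For $z\in\mathbb C$, let
$$T_z=\prod_i\bigl(\mathsf E_i+z(\mathrm{Id}-\mathsf E_i)\bigr).$$
Expanding the product gives $T_zf=\sum_jz^jf_j$, where $f_j$ is real and has degree at most $j$.

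We first find a region in which $T_z$ is a contraction on $L_8$. For $a,w\in\mathbb C$, let
$$J(a,w)=|a+w|^8-|a|^8-8|a|^6\,\mathrm{Re}(\bar aw).$$
There are absolute constants $0<A_1\le A_2$ such that
$$A_1\bigl(|a|^6|w|^2+|w|^8\bigr)\le J(a,w)\le A_2\bigl(|a|^6|w|^2+|w|^8\bigr).$$
This is clear for $a=0$, and otherwise we may scale and rotate to $a=1$. Then $J(1,w)>0$ for $w\ne0$ by strict convexity. Near zero, $J(1,w)=4|w|^2+24(\mathrm{Re}\,w)^2+O(|w|^3)$, and at infinity $J(1,w)/|w|^8\to1$. Compactness gives the constants.

Let $Y$ be a complex random variable of mean zero, and let $|z|\le\sqrt{A_1/A_2}$. Then
$$\mathbb E|a+zY|^8=|a|^8+\mathbb E\,J(a,zY)\le|a|^8+\mathbb E\,J(a,Y)=\mathbb E|a+Y|^8 .$$
Applying this with all coordinates but one fixed shows that each factor of $T_z$ is a contraction on $L_8$. The factors are affine in $z$ and equal the identity at $z=1$. So they are contractions, and hence so is $T_z$, for every $z$ in the convex hull $\mathcal D$ of the point $1$ and the disc $|z|\le\sqrt{A_1/A_2}$.

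Next let $\varphi(w)=1-(1-w)^\gamma$ for $|w|<1$, using the principal branch. Write $1-w=\sigma\omega$ with $0<\sigma<2$, $|\omega|=1$ and $\mathrm{Re}\,\omega>0$. With $t=(\sigma/2)^\gamma\in(0,1)$, we have
$$\varphi(w)=(1-t)\cdot1+t\,(1-2^\gamma\omega^\gamma).$$
As $\gamma\to0$, the term $1-2^\gamma\omega^\gamma$ tends to zero uniformly in $\omega$. We can thus fix an absolute constant $\gamma>0$ for which $\varphi$ maps the open unit disc into $\mathcal D$.

Expand $T_{\varphi(w)}f=\sum_{j\ge0}w^j\tilde f_j$. Since $\varphi(0)=0$ and $\varphi$ has real coefficients, $\tilde f_j$ is real and has degree at most $j$. Since $\|T_{\varphi(w)}f\|_8\le1$ throughout the disc, Cauchy's integral formula gives $\|\tilde f_j\|_8\le1$.

Take $r=1-\zeta^{1/\gamma}$, so that $\varphi(r)=1-\zeta$, and let $Q=\sum_{j\le d}r^j\tilde f_j$. Then
$$\|T_{1-\zeta}f-Q\|_8\le\frac{r^{d+1}}{1-r}\le\zeta^{-1/\gamma}\exp(-d\,\zeta^{1/\gamma})\le\zeta$$
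for some $d=\zeta^{-O(1)}$.

Finally, $T_{1-\zeta}f(x)$ is the expected value of $f(y)$, where $y$ arises from $x$ by resampling each coordinate with probability $\zeta$. Passing from $x$ to $y$ one coordinate at a time gives
$$\mathbb E|f-T_{1-\zeta}f|^8\le\mathbb E|f-T_{1-\zeta}f|=\Pr[f(x)\ne f(y)]\le\zeta\,\mathrm{Inf}(f).$$
The triangle inequality completes the proof. ∎

## 5 Lower Bounds on Independence and Seed Length

***Independence.*** Theorem 1 requires $k=\Omega(\varepsilon^{-1/3})$. To see this, let $n=4(k+1)^2$ and consider a complete bipartite graph with $n$ left and $r$ right vertices. Give each left vertex a uniform bit, and skip its edges if the bit is zero. If $S$ bits are one, the greedy matching has size $\min(S,r)$.

The distributions on $\{0,\dots,n\}$ whose first $k$ moments agree with those of the binomial distribution form a polytope. It is defined by nonnegativity and $k+1$ equations, so a vertex of it has at most $k+1$ support points. Draw $S$ from such a vertex, and set a uniformly random set of $S$ bits to one. Any $j\le k$ given bits are then all one with probability $2^{-j}$, so the bits are $k$-wise independent.

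Some $r\in\{n/2,\dots,n/2+k+1\}$ now has $\Pr[S=r]=0$, while its binomial probability is $\Omega(n^{-1/2})$. We also have
$$\mathbf 1[S=r]=2\min(S,r)-\min(S,r-1)-\min(S,r+1).$$
So with $r-1$, $r$ or $r+1$ right vertices, the two expected matching sizes differ by $\Omega(n^{-1/2})$. The sizes are at most $n$, so the relative error is $\Omega(k^{-3})$.

***Seed Length.*** A generator that does not see the graph needs $\log_2n-O(1)$ bits to preserve the expected size of random-order greedy within a factor $1\pm1/100$.

Let $A$ and $B$ be disjoint sets of $n$ vertices each, with $n$ large. Suppose the generator outputs at most $n/10^6$ different orders of the vertex pairs. Let $G_1$ contain all pairs that meet $A$. Obtain $G_2$ by deleting every edge inside $A$ that greedy takes on $G_1$ under none of these orders. Each of the orders yields the same matching on both graphs, and $G_2$ has at most $n^2/(2\cdot10^6)$ edges inside $A$.

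In either graph a maximal matching covers $A$, so its size is $n$ minus its number of edges inside $A$. Under a uniformly random order, each taken edge is uniform among the edges with two free endpoints.

In $G_1$, each of the first $\lfloor n/4\rfloor$ taken edges lies inside $A$ with probability at least $1/7$. So at least $n/30$ edges inside $A$ are taken in expectation.

In $G_2$, as long as $n/100$ vertices of $A$ are free, at least as many are free in $B$. The next edge then lies inside $A$ with probability at most $1/200$. Afterwards at most $n/200$ further edges fit inside $A$. So at most $n/100$ edges inside $A$ are taken in expectation.

The true expectations on the two graphs differ by more than $n/50$. The generator therefore errs by more than $n/100$ on one of them. This bound concerns preserving the size on every graph. It does not exclude shorter seeds that achieve a given worst-case ratio.

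## 6 Ranking with a Short Seed

*Proof of Corollary 3.* Let $0<\varepsilon\le1/2$, and let $q$ be the smallest power of two with $q\ge n^2/\varepsilon$. Fix an order on $\mathbb F_q$, and name the $n$ ranked vertices by distinct elements of $\mathbb F_q$. Give each of them a label $x_v\in\mathbb F_q$, and compare vertices lexicographically by their ranks $(x_v,v)$.

On a fixed instance, Ranking is a greedy rule. In online bipartite matching, edges are ordered by the arrival of the online endpoint and then by the rank of the other endpoint. In fully online matching, they are ordered by the earlier of the two deadlines and then by the rank of the other endpoint. In oblivious matching, they are ordered by the smaller rank and then by the larger. For random arrivals, we condition on the arrival order.

Suppose first that the labels are independent and uniform. They are distinct except with probability at most $\varepsilon/2$, and when they are distinct they induce a uniformly random permutation. Every run returns a maximal matching, so the sizes of any two runs are within a factor two. The expected size is therefore within a factor $1\pm\varepsilon/2$ of that under a uniformly random permutation.

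Now let $x_v=h(v)$, where $h$ is a uniformly random polynomial over $\mathbb F_q$ of degree less than $k=\lceil(4/\varepsilon)^c\rceil$. These labels are uniform and $k$-wise independent, so by Theorem 1 the expected size changes by a further factor $1\pm\varepsilon/4$. In total it is within a factor $1\pm\varepsilon$ of the expected size under a uniformly random permutation.

The stated ratios now follow from the guarantees of [KVV90, MY11, HPT+19, DY26] recalled in the introduction. The seed has $k\log_2q=\varepsilon^{-O(1)}\log n$ bits, and each rank is computed with $O(k)$ field operations. ∎
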